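\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ib}{{\bar\imath}}

\begin{document}

\title{Optimal Quantum Speed Limit For Mixed Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least time in which a unitary evolution with a given average
energy uncertainty can lower the overlap $\Tr(\rho_0\rho_\tau)$ of a mixed state
to a prescribed value. The bound holds in every finite dimension and for time
dependent Hamiltonians, and it is attained for every spectrum and every
reachable overlap. It follows from a majorization relation which also gives
optimal speed limits for the trace distance, the relative entropy and
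expectation values. We compare it with earlier bounds in closed form examples.
\end{abstract}

\maketitle

\section{Introduction}

Uncertainty relations restrict how quantum states can be prepared
\cite{Robertson}, and they also restrict how fast states can change. Mandelstam
and Tamm (MT) showed that the energy uncertainty sets a minimal evolution time
\cite{MT}, and Margolus and Levitin obtained a counterpart for the mean energy
\cite{ML}. For pure states the MT bound is optimal, since every value of the
overlap can be reached in exactly the time it predicts \cite{AA}. For mixed
states, bounds have been built from the Bures angle \cite{Uhlmann}, from the
Hilbert-Schmidt overlap \cite{Campaioli} and from the geometry of isospectral
states \cite{AH,HAS}. Bagchi, Thakuria and Pati \cite{BTP} derived a stronger
speed limit for mixed states from the Maccone-Pati uncertainty relation
\cite{MP}; see also \cite{BSP}. More recent work has given exact relations that
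use the whole trajectory \cite{Exact}, attainable bounds for qubits
\cite{MaiYu}, fidelity rate bounds for mixed initial states \cite{BuresRate} and
bounds for generators of fixed norm \cite{PZ}.

Speed limits are used to estimate the resources needed in computation, control
and thermodynamics \cite{Review}, where the initial state is usually mixed. One
would therefore like to know the true minimal time. In this paper we find it
for the figure of merit of Ref.~\cite{BTP}, the overlap between the initial and
final states. The fastest evolution rotates the eigenvector with the $i$-th
largest eigenvalue towards the one with the $i$-th smallest, at a rate fixed by
a single scalar parameter. No bound that depends only on the spectrum, the
overlap and the average energy uncertainty can be larger than ours. To our
knowledge this optimal bound was not known for general spectra.

The closest earlier results are the following. H\"ornedal, Allan and
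S\"onnerborn \cite{HAS} identified the tightest MT bound between two given
states with a geodesic distance, for which no general formula is available. We
compute the minimum of that distance over all final states of a given overlap.
Fiderer, Fra\"isse and Braun \cite{FFB} proved that the same pairing of
eigenvalues maximizes the quantum Fisher information, which is a statement about
instantaneous speed; see also \cite{NA}. We share with them the use of nested
spectral subspaces, and our result extends theirs to finite times. Majorization
bounds that involve principal angles appear in \cite{MSZ}. The new ingredient
here is an inequality that controls the principal angles of all the nested
subspaces at once.

Section~\ref{background} reviews the earlier bounds and the matrix facts we
need. Section~\ref{result} states and proves the result, shows how to evaluate
it, and treats other measures of distinguishability. Section~\ref{examples}
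contains examples and comparisons, and Section~\ref{conclusions} concludes.

\section{Background}\label{background}

\subsection{Quantum Speed Limits}

We set $\hbar=1$ and work in a finite dimension $N\geq2$. A piecewise continuous
Hamiltonian $H_t$ drives $\rho_0=\sum_jp_j|j\rangle\langle j|$, with
$p_1\geq\dots\geq p_N\geq0$, to $\rho_\tau=U\rho_0U^\dagger$. With
$\Delta H_t^2=\Tr(\rho_tH_t^2)-(\Tr\rho_tH_t)^2$ we define the action
\begin{equation}
\cA=\int_0^\tau\Delta H_t\,dt=\tau\,\overline{\Delta H}.
\end{equation}
Any lower bound on $\cA$ is a speed limit of the MT type. Uhlmann's bound
\cite{Uhlmann} is $\cA\geq\arccos F$, where
$F=\Tr|\sqrt{\rho_0}\sqrt{\rho_\tau}|$. It is never attained by a moving state
of rank above $N/2$ \cite{HAS}. The Grassmann bound of Ref.~\cite{HAS} reads, for
a nondegenerate spectrum,
\begin{equation}\label{grassmann}
\cA^2\geq\sum_jp_j\arccos^2|\langle j|U|j\rangle|.
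\end{equation}

To state the bound of Ref.~\cite{BTP}, let $H$ be time independent and put
\begin{equation}
f_t=\Tr(\rho_0\rho_t),\qquad \ell_t=\arccos\sqrt{f_t}-\arccos\sqrt{f_0}.
\end{equation}
The Maccone-Pati relation for the observables $A=\rho_0$ and $H$ gives
\begin{equation}\label{mp}
|\dot f_t|\leq2\,(1-R(t))\,\Delta A\,\Delta H,\qquad
\Delta A^2=\Tr(\rho_0^2\rho_t)-f_t^2,
\end{equation}
where $R(t)\in[0,1]$ depends on $\rho_t$ and on a freely chosen auxiliary
operator. Using $\Delta A^2\leq f_t(1-f_t)$, Ref.~\cite{BTP} obtains the two
forms
\begin{equation}\label{btp}
\tau\geq\frac1{\Delta H}\int_0^\tau\frac{\dot\ell_t\,dt}{1-R(t)},\qquad\qquad
\tau\geq\frac{\ell_\tau}{\Delta H}+\int_0^\tau R(t)\,dt .
\end{equation}
(There $\ell$ is printed with an additional factor $2$. For $\hbar=1$ this factor
must be absent, as a pure state saturating the MT bound shows.)

\subsection{Majorization and principal angles}

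We use the following standard facts \cite{Bhatia}. For Hermitian matrices,
$A\prec B$ means that $\Tr A=\Tr B$ and that, for every $k$, the sum of the $k$
largest eigenvalues of $A$ is at most that of $B$. It implies
$\Tr g(A)\leq\Tr g(B)$ for all convex $g$. By Ky Fan's theorem, the spectrum of a
sum of Hermitian matrices is majorized by the sum of their decreasingly ordered
spectra. By Mirsky's theorem, the ordered singular values of two matrices of the
same size differ in $\ell^1$ norm by at most the trace norm of their difference.

For a square contraction $C$, let $C_{[k]}$ be its leading $k\times k$ block. Let
$\theta_1(C)\geq\theta_2(C)\geq\dots$ be the arccosines of its singular values,
continued by zeros, and put $e_i(C)=1-\cos\theta_i(C)$. Let
$\phi_j(C)\in[0,\pi]$ be the arccosines of the eigenvalues of
$\re C=(C+C^\dagger)/2$. For a unitary
$\left(\begin{smallmatrix}A&E\\E'&B\end{smallmatrix}\right)$ with square $A$ and
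$B$ we have $1-A^\dagger A=E'^\dagger E'$ and $1-BB^\dagger=E'E'^\dagger$, so
\begin{equation}\label{blocks}
\theta_i(A)=\theta_i(B)\quad\text{for all }i.
\end{equation}

Let $P_k=\sum_{j\leq k}|j\rangle\langle j|$ and $P_k'=UP_kU^\dagger$. The
principal angles between their ranges are $\theta_i^{(k)}=\theta_i(U_{[k]})$, and
they vanish unless $i\leq k\leq N-i$. By the cosine-sine decomposition, the
space splits into $\min(k,N-k)$ orthogonal planes and a remainder. On the $i$-th
plane $P_k$ and $P_k'$ are rank one projectors at angle $\theta_i^{(k)}$. On the
remainder both equal $0$ if $k\leq N/2$, and both equal $1$ if $k>N/2$. Finally,
with $w_k=p_k-p_{k+1}$ and $p_{N+1}=0$,
\begin{equation}\label{layers}
\rho_0=\sum_{k=1}^Nw_kP_k,\qquad\rho_\tau=\sum_{k=1}^Nw_kP_k'.
\end{equation}

\section{Result: Optimal Quantum Speed Limit for unitarily driven mixed quantum
states}\label{result}

For $1\leq i\leq M=\lfloor N/2\rfloor$ we pair the index $i$ with $\ib=N+1-i$ and
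write
\begin{equation}
q_i=p_i+p_\ib,\qquad d_i=p_i-p_\ib .
\end{equation}
Given angles $\alpha\in[0,\pi/2]^M$, the time independent Hamiltonian
\begin{equation}\label{Halpha}
H_\alpha=\frac{\mathrm i}{\tau}\sum_{i=1}^M\alpha_i
\big(|\ib\rangle\langle i|-|i\rangle\langle\ib|\big)
\end{equation}
rotates each plane $\{|i\rangle,|\ib\rangle\}$ by $\alpha_i$ in time $\tau$. We
call its final state $\rho_\alpha$. It has
\begin{equation}\label{pair}
\cA^2=\sum_iq_i\alpha_i^2,\qquad
\Tr\rho_0^2-\Tr(\rho_0\rho_\alpha)=\sum_id_i^2\sin^2\alpha_i .
\end{equation}

\begin{theorem}\label{main}
For any unitary evolution, the loss of overlap
$D=\Tr\rho_0^2-\Tr(\rho_0\rho_\tau)$ lies between $0$ and
$D_{\max}=\sum_id_i^2$, and
\begin{equation}\label{qsl}
\tau\,\overline{\Delta H}\;\geq\;\cL(D):=
\min\Big\{\Big(\sum_{i=1}^Mq_i\alpha_i^2\Big)^{1/2}:\
\alpha\in[0,\tfrac\pi2]^M,\ \sum_{i=1}^Md_i^2\sin^2\alpha_i=D\Big\}.
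\end{equation}
For every $\rho_0$ and every $D\in[0,D_{\max}]$, equality holds for the
Hamiltonian $H_\alpha$ with a minimizing $\alpha$.
\end{theorem}

The minimum is evaluated in Section~\ref{method}. Theorem~\ref{main} is a
consequence of the following stronger statement.

\begin{theorem}\label{major}
For any unitary evolution with action $\cA$ there are angles
$\alpha\in[0,\pi/2]^M$ such that
\begin{equation}
\sum_iq_i\alpha_i^2\leq\cA^2\qquad\text{and}\qquad
\rho_0-\gamma\rho_\tau\prec\rho_0-\gamma\rho_\alpha\quad
\text{for all }\gamma\geq0 .
\end{equation}
One may take $\alpha_i=0$ if $d_i=0$, and otherwise
\begin{equation}\label{alpha}
\alpha_i^2=\frac1{d_i}\sum_{k=i}^{N-i}w_k\big(\theta_i^{(k)}\big)^2 .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\gamma=1$ and $g(x)=x^2/2$. Then
$D=\frac12\Tr(\rho_0-\rho_\tau)^2\leq\frac12\Tr(\rho_0-\rho_\alpha)^2
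=\sum_id_i^2\sin^2\alpha_i$. Shrinking the angles by a common factor turns this
into an equality and does not increase $\sum_iq_i\alpha_i^2$. This proves
\eqref{qsl}, and \eqref{pair} shows that it is attained.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{major}.} We proceed in five steps.

\medskip\noindent\textbf{Step 1: the action bounds the angles $\phi_j$.}
Let $K_t=H_t-\Tr(\rho_tH_t)$. We fix the phase of the propagator $U_t$ by letting
$K_t$ generate it, and put $U=U_\tau$. For each $m$, let $v_{mj}$ be an
orthonormal eigenbasis of $\re U_{[m]}$ in the range of $P_m$. The curve
$U_tv_{mj}$ lies on the unit sphere, and its endpoints are at spherical distance
$\arccos\re\langle v_{mj}|U|v_{mj}\rangle=\phi_j(U_{[m]})$. Hence
$\phi_j(U_{[m]})\leq\int_0^\tau\|K_tU_tv_{mj}\|\,dt$. By \eqref{layers},
$\sum_{m,j}w_m\|K_tU_tv_{mj}\|^2=\Delta H_t^2$. Minkowski's integral inequality
therefore gives
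\begin{equation}\label{step1}
\sum_{m=1}^Nw_m\sum_j\phi_j(U_{[m]})^2\leq\cA^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: neighbouring blocks have close singular values.}
The next lemma is in the spirit of Thompson's inequalities between diagonal
entries and singular values \cite{Thompson}. Its proof uses the standard
elimination of one port of a unitary matrix by feedback.

\begin{lemma}\label{chord}
For a contraction $C$ of size $m$ and $1\leq k\leq m$,
\begin{equation}
\sum_i\big|e_i(C_{[k]})-e_i(C_{[k-1]})\big|\leq1-|C_{kk}| ,
\end{equation}
where $e_i(C_{[0]})=0$.
\end{lemma}

\begin{proof}
The contraction $C$ is the leading block of a unitary $W$. Separate the $k$-th
row and column of $W$, with $u=C_{kk}$, and choose $\omega$ with $|\omega|=1$ and
$|\omega-u|=1+|u|$. We write
\begin{equation}
W=\begin{pmatrix}C_{[k-1]}&a&E\\b^\dagger&u&b'^\dagger\\E'&a'&B\end{pmatrix},
\qquad
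V=\begin{pmatrix}C_{[k-1]}&E\\E'&B\end{pmatrix}
+\frac1{\omega-u}\begin{pmatrix}a\\a'\end{pmatrix}
\begin{pmatrix}b^\dagger&b'^\dagger\end{pmatrix}.
\end{equation}
For $v\perp|k\rangle$ and $\xi=(b^\dagger\ \,b'^\dagger)v/(\omega-u)$ we have
$W(v+\xi|k\rangle)=Vv+\omega\xi|k\rangle$. Thus $\|Vv\|=\|v\|$, and $V$ is
unitary. Let $V_1$ and $V_2$ be its diagonal blocks. By \eqref{blocks},
$e_i(V_1)=e_i(V_2)$ and $e_i(B)=e_i(C_{[k]})$. The triangle inequality and
Mirsky's theorem bound the sum in the lemma by
\begin{equation}
\|V_1-C_{[k-1]}\|_1+\|V_2-B\|_1=\frac{\|a\|\|b\|+\|a'\|\|b'\|}{1+|u|}
\leq\frac{1-|u|^2}{1+|u|}=1-|u| .
\end{equation}
The inequality is the Cauchy-Schwarz inequality, since
$\|a\|^2+\|a'\|^2=\|b\|^2+\|b'\|^2=1-|u|^2$.
\end{proof}

\noindent\textbf{Step 3: a deformation that respects leading blocks.}
Lemma~\ref{chord} concerns $1-\cos\theta$, whereas we need $\theta^2$. For $z>0$
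put $h=\cosh z$ and $g_z(x)=(1+hx)/(h+x)$, an increasing function on $[-1,1]$
with $g_z(1)=1$. Then
\begin{equation}\label{integral}
\theta^2=\int_0^\infty\frac{2z}{\sinh z}\,\big[1-g_z(\cos\theta)\big]\,dz,
\qquad0\leq\theta\leq\pi .
\end{equation}
Indeed, both sides vanish at $\theta=0$. For $\theta<\pi$ the derivative of the
right side is
\[
2\sin\theta\int_0^\infty\frac{z\sinh z\,dz}{(\cosh z+\cos\theta)^2}
=2\sin\theta\int_0^\infty\frac{dz}{\cosh z+\cos\theta}=2\theta ,
\]
and the case $\theta=\pi$ follows by monotone convergence.

Write a contraction as $C=X+\mathrm iY$ with $X,Y$ Hermitian. Let
$h+X=T^\dagger T$ be the Cholesky factorization, with $T$ upper triangular, and
define
\begin{equation}
C^z=(T^\dagger)^{-1}\,(1+hX+\mathrm iY\sinh z)\,T^{-1}.
\end{equation}

\begin{lemma}\label{boost}
\textup{(a)} $(C^z)_{[k]}=(C_{[k]})^z$ for all $k$.
\textup{(b)} The eigenvalues of $\re C^z$ are $g_z(\cos\phi_j(C))$.
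\textup{(c)} $C^z$ is a contraction with
$\cos\theta_i(C^z)\leq g_z(\cos\theta_i(C))$, and $\theta_i(C^z)=0$ exactly when
$\theta_i(C)=0$.
\end{lemma}

\begin{proof}
Part (a) holds because $T^{-1}$ preserves the span of the first $k$ basis
vectors and $T_{[k]}$ is the Cholesky factor of $h+X_{[k]}$. Part (b) holds
because $\re C^z$ is similar to $(h+X)^{-1}(1+hX)$.

For (c), let $0\leq t\leq1$ and consider
\begin{equation}
\Lambda_t(C)=\begin{pmatrix}t+X&-\mathrm iY\\\mathrm iY&t-X\end{pmatrix}.
\end{equation}
This matrix is unitarily equivalent to
$\left(\begin{smallmatrix}t&C\\C^\dagger&t\end{smallmatrix}\right)$. Its number
of negative eigenvalues is therefore the number of singular values of $C$ above
$t$. Multiplying out gives the two identities
\begin{align}
g_z(t)(h+X)-(1+hX)&=\frac{\sinh^2z}{h+t}\,(t-X),\\
\frac{g_z(t)(h+X)+(1+hX)}{h+t}&=t+X+\frac{1-t^2}{(h+t)^2}\,(2h+t+X).
\end{align}
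With $G=\operatorname{diag}\big(T/\sqrt{h+t},\ T\sqrt{h+t}/\sinh z\big)$ they say
that
\begin{equation}\label{congruence}
G^\dagger\Lambda_{g_z(t)}(C^z)\,G=\Lambda_t(C)+\frac{1-t^2}{(h+t)^2}
\begin{pmatrix}2h+t+X&0\\0&0\end{pmatrix}\geq\Lambda_t(C).
\end{equation}
By Sylvester's law of inertia, $C^z$ has at most as many singular values above
$g_z(t)$ as $C$ has above $t$. The choice $t=1$ shows that $C^z$ is a
contraction, and $t=\cos\theta_i(C)$ gives the stated inequality. At $t=1$ the
two matrices $\Lambda_1(C^z)$ and $\Lambda_1(C)$ are congruent, so the singular
value $1$ has the same multiplicity in $C^z$ and in $C$.
\end{proof}

\noindent\textbf{Step 4: the action bounds all the principal angles.}
Let $C=U_{[m]}$ and $\Theta_{i,m}=\max_{k\leq m}\theta_i^{(k)}$. Put $c_{i,m}=1$
for $m\leq N-i$ and $c_{i,m}=2$ for $m>N-i$. Consider the sequence
$e_i((C^z)_{[k]})$, $k=0,\dots,m$, which starts at $0$. By
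Lemma~\ref{boost}(a,c), its maximum is at least $1-g_z(\cos\Theta_{i,m})$. If
$m>N-i$, then $\theta_i(C)=0$, so the sequence also ends at $0$. Its total
variation is thus at least $c_{i,m}[1-g_z(\cos\Theta_{i,m})]$. Using
Lemma~\ref{boost}(b) and summing Lemma~\ref{chord} over $k$, we get
\begin{equation}
\sum_j\big[1-g_z(\cos\phi_j(C))\big]=\sum_{k=1}^m\big[1-\re(C^z)_{kk}\big]
\geq\sum_ic_{i,m}\big[1-g_z(\cos\Theta_{i,m})\big].
\end{equation}
Integration with \eqref{integral} gives
$\sum_j\phi_j(U_{[m]})^2\geq\sum_ic_{i,m}\Theta_{i,m}^2$. We insert this in
\eqref{step1}. For $m>N-i$ we have $\Theta_{i,m}=\Theta_{i,N}$, and these $m$
carry the total weight $\sum_{m>N-i}w_m=p_\ib$. Hence
\begin{equation}\label{flag}
\cA^2\geq\sum_{i=1}^M\Big[\sum_{m=i}^{N-i}w_m\Theta_{i,m}^2
+2p_\ib\,\Theta_{i,N}^2\Big].
\end{equation}
Since $\sum_{k=i}^{N-i}w_k=d_i$, the number $\alpha_i^2$ in \eqref{alpha} is an
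average of the $(\theta_i^{(k)})^2$. The $i$-th bracket in \eqref{flag} is
therefore at least $(d_i+2p_\ib)\alpha_i^2=q_i\alpha_i^2$. This proves the first
claim.

\medskip\noindent\textbf{Step 5: majorization.}
Put $r(\theta)=\frac12\sqrt{(1-\gamma)^2+4\gamma\sin^2\theta}$. On the $i$-th
plane of the cosine-sine decomposition, $P_k-\gamma P_k'$ has the eigenvalues
$\frac{1-\gamma}2\pm r(\theta_i^{(k)})$. The function $r$ is nondecreasing and
$r(0)=|1-\gamma|/2$. In the ordered spectrum these two eigenvalues thus occupy
the positions $i$ and $\ib$. The remaining positions hold $0$ if $k\leq N/2$ and
$1-\gamma$ if $k>N/2$. By \eqref{layers} and Ky Fan's theorem, the spectrum of
$\rho_0-\gamma\rho_\tau$ is majorized by the decreasing vector whose entries at
the positions $i$ and $\ib$ are
\begin{equation}\label{vector}
\frac{1-\gamma}2\,q_i\pm b_i,\qquad b_i=\sum_{k=i}^{N-i}w_k\,r(\theta_i^{(k)}),
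\end{equation}
and whose middle entry, for odd $N$, is $(1-\gamma)p_{M+1}$. The eigenvalues of
$\rho_0-\gamma\rho_\alpha$ are the same numbers with $b_i$ replaced by
$d_ir(\alpha_i)$.

The derivative of $\sin^2\theta$ with respect to $\theta^2$ is
$\sin2\theta/2\theta$, which decreases on $[0,\pi/2]$. So $\sin^2\theta$, and
with it $r(\theta)$, is a concave function of $\theta^2$. Jensen's inequality
gives $0\leq b_i\leq d_ir(\alpha_i)$. Each pair in \eqref{vector} is then
majorized by the corresponding pair for $\rho_\alpha$, and majorization is
preserved under concatenation. This completes the proof. \hfill$\square$

\subsection{Method to find the optimal angles}\label{method}

Assume that $\rho_0$ is not maximally mixed, and let $\kappa_i=d_i^2/q_i$, with
$\kappa_i=0$ if $d_i=0$ or $i>M$. These numbers do not increase with $i$. For
$0\leq\mu\leq\kappa_1$ define $\alpha_i(\mu)\in[0,\pi/2]$ by
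\begin{equation}\label{water}
\frac{\sin2\alpha_i}{2\alpha_i}=\frac{\mu}{\kappa_i}\quad\text{if }\kappa_i>\mu,
\qquad\alpha_i=0\quad\text{otherwise}.
\end{equation}
By concavity in $\alpha^2$, the angle $\alpha_i(\mu)$ maximizes
$d_i^2\sin^2\alpha-\mu q_i\alpha^2$. For $\mu>0$ the vector $\alpha(\mu)$
therefore minimizes $\sum_iq_i\alpha_i^2$ among all angles with the same $D$. For
$\mu=0$ it does so because $D=D_{\max}$ forces $\alpha_i=\pi/2$ whenever $d_i>0$.
Thus
\begin{equation}
D=\sum_id_i^2\sin^2\alpha_i(\mu),\qquad\cL(D)^2=\sum_iq_i\,\alpha_i(\mu)^2 ,
\end{equation}
and $D$ runs continuously from $0$ to $D_{\max}$ as $\mu$ decreases from
$\kappa_1$ to $0$.

The pairs join the motion from the outside inwards. As long as
$\sin2\alpha_1/2\alpha_1\geq\kappa_2/\kappa_1$, and for all $D$ if $N\leq3$,
\begin{equation}\label{onepair}
\cL(D)=\sqrt{p_1+p_N}\;\arcsin\frac{\sqrt D}{p_1-p_N}.
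\end{equation}
For a pure state this is the MT bound. For any spectrum, $q_i\geq d_i^2/\kappa_1$
and Jensen's inequality give the closed form estimate
\begin{equation}\label{closed}
\cL(D)\geq\sqrt{\frac{D_{\max}}{\kappa_1}}\;\arcsin\sqrt{\frac D{D_{\max}}},
\end{equation}
with equality when all nonzero $\kappa_i$ coincide.

\subsection{Other measures of distinguishability}

\begin{corollary}
Let $O$ be an observable with eigenvalues $o_1\geq\dots\geq o_N$, and let $S$
denote the relative entropy. With the angles \eqref{alpha},
\begin{align}
\tfrac12\|\rho_\tau-\rho_0\|_1&\leq\sum_id_i\sin\alpha_i,\label{trace}\\
|\Tr O(\rho_\tau-\rho_0)|&\leq\sum_i(o_i-o_\ib)\,d_i\sin\alpha_i,\label{obs}\\
S(\rho_\tau\|\rho_0)&\leq\sum_id_i\ln\frac{p_i}{p_\ib}\,\sin^2\alpha_i
\qquad(p_N>0).\label{entropy}
\end{align}
Over all evolutions with action at most $\cA$, the maximum of each left side
equals the maximum of the right side over $\alpha\in[0,\pi/2]^M$ with
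$\sum_iq_i\alpha_i^2\leq\cA^2$. In \eqref{obs} the maximum is also taken over the
eigenbasis of $O$.
\end{corollary}

\begin{proof}
The nonzero eigenvalues of $\rho_0-\rho_\alpha$ are among the numbers
$\pm d_i\sin\alpha_i$, one pair for each $i$. This gives \eqref{trace}. For
\eqref{obs}, use \eqref{vector} with $\gamma=1$. The trace inequality for ordered
eigenvalues and summation by parts bound the left side by
$\sum_i(o_i-o_\ib)b_i$, and $b_i\leq d_i\sin\alpha_i$.

For \eqref{entropy} we use Frenkel's formula \cite{Frenkel} in the form of
Ref.~\cite{HT},
\[
S(\rho_\tau\|\rho_0)=\int_1^\infty\Big[\frac1\gamma\Tr(\rho_\tau-\gamma\rho_0)_+
+\frac1{\gamma^2}\Tr(\rho_0-\gamma\rho_\tau)_+\Big]d\gamma .
\]
The two terms are traces of convex functions of $\rho_0-\gamma^{-1}\rho_\tau$ and
of $\rho_0-\gamma\rho_\tau$. Theorem~\ref{major} then gives
$S(\rho_\tau\|\rho_0)\leq S(\rho_\alpha\|\rho_0)
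=\Tr[(\rho_0-\rho_\alpha)\ln\rho_0]$, which is the right side of
\eqref{entropy}.

All three are equalities for the evolution $H_\alpha$, provided that in
\eqref{obs} the eigenvalues $o_i$ and $o_\ib$ are assigned to the eigenvectors of
$\rho_\alpha-\rho_0$ with eigenvalues $d_i\sin\alpha_i$ and $-d_i\sin\alpha_i$.
\end{proof}

For small $\cA$ the maximum in \eqref{obs} is
$\cA\,[\sum_i\kappa_i(o_i-o_\ib)^2]^{1/2}$ to leading order. The sum in brackets
is the maximal quantum Fisher information of Ref.~\cite{FFB}. If $\rho_0$ is a
Gibbs state, \eqref{entropy} gives the exact maximum of the energy it can absorb
at a given action, in units of the temperature.

The same angles also strengthen Uhlmann's bound.

\begin{corollary}
Let $\eta=d_1/q_1>0$ and $\cA\leq\pi/2$. With the angles \eqref{alpha},
\begin{equation}\label{fid}
1-F\leq\frac1\eta\sum_id_i\Big(1-\sqrt{1-\eta^2\sin^2\alpha_i}\Big)
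\leq\eta^2\,(1-\cos\cA).
\end{equation}
\end{corollary}

\begin{proof}
Put $\chi(\theta)=1-\sqrt{1-\eta^2\sin^2\theta}$. We have
$\rho_0=\sum_{k<N}(w_k/d_1)(p_N+d_1P_k)$, and likewise for $\rho_\tau$, with
weights that sum to one. The $2\times2$ formula $F^2=\Tr(AB)+2\sqrt{\det A\det B}$
on each plane shows that the fidelity of the $k$-th terms is
$\Tr(p_N+d_1P_k)-q_1\sum_i\chi(\theta_i^{(k)})$. Joint concavity of $F$ gives
$1-F\leq\eta^{-1}\sum_{i,k}w_k\chi(\theta_i^{(k)})$. The ratio
$\chi'(\theta)/\theta$ does not increase on $(0,\pi/2)$, so $\chi$ is concave in
$\theta^2$ and the first inequality follows. For the second, use
$\chi(\theta)\leq\eta^2(1-\cos\theta)$, $d_i\leq\eta q_i$, $\sum_iq_i\leq1$ and
the concavity of $1-\cos\theta$ in $\theta^2$.
\end{proof}

Uhlmann's bound is $1-F\leq1-\cos\cA$, and $\eta<1$ for every state of full rank.
The first inequality in \eqref{fid} is an equality for $H_\alpha$ when only
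$\alpha_1$ is nonzero, so it is optimal for $N\leq3$. We do not claim that it is
optimal in general.

\section{Examples}\label{examples}

All the numbers below are values of the formulas above.

\subsection{A qutrit state}

Take the state with spectrum $(0.5,0.3,0.2)$ used in Ref.~\cite{BTP}. By
\eqref{onepair}, $\cL(D)=\sqrt{0.7}\,\arcsin(\sqrt D/0.3)$. The smallest
reachable overlap is $0.29$, and reaching it requires the action
$\sqrt{0.7}\,\pi/2\approx1.31$. For the same pair of states the endpoint term in
\eqref{btp} is $\ell_\tau\approx0.096$, and Uhlmann's bound is
$\arccos(0.3+2\sqrt{0.1})\approx0.37$.

\subsection{A two qubit state}

For the spectrum $(0.4,0.3,0.2,0.1)$ we have $\kappa_1=0.18$ and $\kappa_2=0.02$.
Only the outer pair moves until $\sin2\alpha_1/2\alpha_1=1/9$, that is, until
$\alpha_1\approx1.41$. Smaller overlaps are reached fastest by rotating both
pairs, at the different rates given by \eqref{water}. The smallest overlap $0.2$
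requires the action $\pi/2$, while $\ell_\tau\approx0.116$.

\subsection{Comparison with other bounds}

Consider first the bounds \eqref{btp}. Their endpoint term $\ell_\tau$ is itself
a lower bound on $\cA$, so optimality gives $\cL(D)\geq\ell_\tau$. For a mixed
state $\ell_\tau=O(D)$ as $D\to0$, whereas $\cL(D)\geq\sqrt{D/\kappa_1}$ by
\eqref{closed}. The ratio of the two bounds is therefore unbounded.

No choice of the auxiliary operator in $R(t)$ makes \eqref{btp} attainable. Since
$\Delta A^2\leq p_1f_t-f_t^2\leq p_1f_t(1-f_t)$, Eq.~\eqref{mp} implies
\begin{equation}\label{loss}
|\dot\ell_t|\leq\sqrt{p_1}\,(1-R(t))\,\Delta H .
\end{equation}
The right sides in \eqref{btp} are thus at most $\sqrt{p_1}\,\tau$ and
$\tau-(p_1^{-1/2}-1)\ell_\tau/\Delta H$, respectively. For a mixed state and
$D>0$ both are strictly below $\tau$. Our bound equals $\tau$ on the optimal
evolution, for every spectrum and every $D$.

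On a slow trajectory the term $R(t)$ can lift \eqref{btp} above
$\cL/\Delta H$. Evaluating it, however, requires $\rho_t$ at all times up to
$\tau$, and with such information exact expressions for the evolution time are
available \cite{Exact}. If one wishes to keep this term, \eqref{loss} shows that
$\ell$ in \eqref{btp} may be replaced by $\ell/\sqrt{p_1}$.

The bounds of Ref.~\cite{Campaioli} also use the overlap, but they measure the
speed by the Hilbert-Schmidt norm of $\dot\rho_t$. Once that speed is estimated
through $\Delta H_t$ and the spectrum, they cannot exceed \eqref{qsl}.

Finally, our results do not follow from the Grassmann bound \eqref{grassmann}.
Let $N=3$ and $p_1>p_2>p_3>0$, and let $U$ rotate the plane of $|1\rangle$ and
$(|2\rangle+|3\rangle)/\sqrt2$ by $\pi/2$. Then \eqref{grassmann} and
\eqref{flag} give, respectively,
\begin{equation}
\cA^2\geq\pi^2\Big(\frac{p_1}4+\frac{p_2+p_3}9\Big),\qquad\qquad
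\cA^2\geq\pi^2\,\frac{p_1+p_3}4 .
\end{equation}
The second is stronger whenever $5p_3>4p_2$. The rotation itself has
$\cA^2=\frac{\pi^2}4\big(p_1+\frac{p_2+p_3}2\big)$. As $p_2\to p_3$, both
\eqref{flag} and $\cL(D)^2$ tend to this value, while \eqref{grassmann} stays
below it. For other pairs of states, such as a cyclic permutation of the three
eigenvectors, \eqref{grassmann} is the stronger bound. This is consistent with
Theorem~\ref{main}, because \eqref{grassmann} uses more information about
$\rho_\tau$ than its overlap with $\rho_0$.

\section{Conclusions}\label{conclusions}

We have obtained the optimal speed limit of the MT type for a mixed state of
given spectrum, with the change of state measured by the overlap, the trace
distance, the relative entropy or an expectation value. In each case a time
independent Hamiltonian made of commuting two level rotations is at least as
fast as any time dependent driving. For the Uhlmann fidelity we have strengthened
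the standard bound, but whether the same rotations are optimal for $N\geq4$ is
left open. We have also not determined the minimal time between two arbitrary
isospectral states, for which \eqref{flag} is an explicit lower bound.

\end{document}
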